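\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand\sm[1]{\begin{bsmallmatrix}#1\end{bsmallmatrix}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Torsion of $\Q$-curves over number fields of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd integer $d$, we determine the torsion subgroups of non-CM $\Q$-curves over number fields of degree $d$, and we decide which of them occur infinitely often. The CM case is due to Bourdon and Pollack, so this completes the classification of torsion of $\Q$-curves in all odd degrees. It extends the theorem of Novak for degrees $3$, $5$ and $7$.

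In odd prime degree, every such group already occurs for an elliptic curve with rational $j$-invariant. We show that this remains true for all odd $d\le 25$ and fails for $d=27$, where the isogeny class of $j=1792$ produces the group $\Z/2\Z\oplus\Z/54\Z$. We also obtain the optimal bound $12\sqrt{3d}$ for the size of the torsion subgroup in the non-CM case.
\end{abstract}

\maketitle

\section{Introduction}

The torsion subgroup $E(K)_{\tors}$ of an elliptic curve $E$ over a number field $K$ is finite, and one would like to list the groups that can occur when the degree of $K$ is given. The model for all such results is Mazur's theorem. We write $C_n$ for $\Z/n\Z$.

\begin{theorem}[\cite{Ma1}]\label{mazur}
The torsion subgroups of elliptic curves over $\Q$ are the groups $C_n$ with $n=1,\dots,10,12$ and $C_2\oplus C_{2n}$ with $n=1,\dots,4$. Each occurs for infinitely many $j$-invariants.
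\end{theorem}

We solve the corresponding problem in every odd degree for the following class of curves.

\begin{definition}
An elliptic curve over a number field is a \emph{$\Q$-curve} if all its Galois conjugates lie in one $\overline\Q$-isogeny class.
\end{definition}

This class contains the CM curves and the curves with rational $j$-invariant, and it is closed under isogeny. Cremona and Najman showed that in odd degree it contains nothing else.

\begin{proposition}[{\cite[Theorem 2.7]{CN}}]\label{CNthm}
A non-CM $\Q$-curve over a number field $K$ of odd degree is $K$-isogenous to an elliptic curve with rational $j$-invariant.
\end{proposition}

They used this to classify torsion of $\Q$-curves in prime degree greater than $7$. The remaining odd prime degrees were settled by Novak.

\begin{theorem}[\cite{No}]\label{novak}
Apart from the groups of Theorem \ref{mazur}, the torsion subgroups of $\Q$-curves are $C_{13}$, $C_{14}$, $C_{18}$, $C_{21}$ and $C_2\oplus C_{14}$ in degree $3$, and $C_{11}$ and $C_{25}$ in degree $5$. There are no others in degree $7$.
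\end{theorem}

By Najman \cite{Na} and Gonz\'alez-Jim\'enez \cite{GJ}, these groups all occur for base changes of curves over $\Q$, and all but $C_{21}$ and $C_{11}$ do so for infinitely many $j$-invariants.

For general odd degree there are partial results. Bourdon, Gill, Rouse and Watson \cite{BGRW} restricted the orders of points on curves with rational $j$-invariant. Bourdon and Najman \cite{BN} did so for $\Q$-curves, and proved divisibility conditions on the degree in order to study sporadic points on $X_1(N)$. Bourdon, Ryalls and Watson \cite{BRW} found the optimal conditions for points of prime power order.

Our main result is the complete classification.

\begin{theorem}\label{main}
Let $d$ be an odd positive integer. A group $T$ is the torsion subgroup of a non-CM $\Q$-curve over some number field of degree $d$ if and only if one of the following holds:
\begin{enumerate}
\item $T$ is one of the groups of Theorem \ref{mazur};
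\item $T$ appears in Table \ref{tab1} with a value of $\delta$ dividing $d$;
\item $T$ appears in Table \ref{tab2} with a value of $\delta$ dividing $d$.
\end{enumerate}
If \textup{(1)} or \textup{(2)} holds, then $T$ occurs in degree $d$ for infinitely many $j$-invariants. If only \textup{(3)} holds, then it occurs for finitely many, and all of them lie in the $\overline\Q$-isogeny class of the $j$-invariant given in Table \ref{tab2}.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
$T$ & range & $\delta$\\ \hline
$C_{3^k}$ & $k\ge3$ & $3^{2k-4}$\\
$C_{2\cdot3^k}$ & $k\ge2$ & $3^{2k-3}$\\
$C_{4\cdot3^k}$, \ $C_2\oplus C_{2\cdot3^k}$ & $k\ge2$ & $3^{2k-2}$\\
$C_{5^k}$ & $k\ge2$ & $5^{2k-3}$\\
$C_{2\cdot5^k}$ & $k\ge2$ & $5^{2k-2}$ or $3\cdot5^{2k-3}$\\
$C_{7^k}$ & $k\ge2$ & $7^{2k-2}$\\
$C_{2\cdot7^k}$, \ $C_2\oplus C_{2\cdot7^k}$ & $k\ge1$ & $3\cdot7^{2k-2}$\\
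$C_{13^k}$ & $k\ge1$ & $3\cdot13^{2k-2}$\\
$C_{2\cdot13^k}$ & $k\ge1$ & $9\cdot13^{2k-2}$
\end{tabular}
\medskip
\caption{Groups which occur infinitely often.}\label{tab1}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
$T$ & range & $\delta$ & $j$\\ \hline
$C_{11^k}$ & $k\ge1$ & $5\cdot11^{2k-2}$ & $-121$\\
$C_{2\cdot11^k}$ & $k\ge1$ & $15\cdot11^{2k-2}$ & $-121$\\
$C_{3^k7^l}$ & $k,l\ge1$ & $3^{2k-1}7^{2l-2}$ & $-140625/8$\\
$C_{2\cdot3^k7^l}$ & $k,l\ge1$ & $3^{2k}7^{2l-2}$ & $-140625/8$\\
$C_{4\cdot7^k}$ & $k\ge1$ & $9\cdot7^{2k-2}$ & $351/4$\\
$C_{7^k}$ & $k\ge2$ & $9\cdot7^{2k-3}$ & $2268945/128$\\
$C_{2\cdot7^k}$ & $k\ge2$ & $27\cdot7^{2k-3}$ & $2268945/128$\\
$C_2\oplus C_{2\cdot3^k}$ & $k\ge3$ & $3^{2k-3}$ & $1792$
\end{tabular}
\medskip
\caption{Groups coming from five exceptional isogeny classes.}\label{tab2}
\end{table}

\begin{remark}\label{CM}
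The CM case is a theorem of Bourdon and Pollack \cite[Theorem 1.2]{BP}. For a prime $\ell\equiv3\pmod4$ and $n\ge1$, put $c=h_{\Q(\sqrt{-\ell})}\frac{\ell-1}{2}\ell^{\epsilon}$, where $\epsilon=\lfloor3n/2\rfloor-1$ if $\ell>3$ and $\epsilon=\max(0,\lfloor3n/2\rfloor-2)$ if $\ell=3$. The torsion subgroups of CM curves in odd degree $d$ are:
\begin{itemize}
\item $C_1$, $C_2$, $C_4$, $C_6$ and $C_2\oplus C_2$;
\item $C_{\ell^n}$, where $\ell\equiv3\pmod8$ and $c\mid d$;
\item $C_{2\ell^n}$, where $\ell\equiv3\pmod8$ and $3c\mid d$, or $\ell\equiv7\pmod8$ and $c\mid d$.
\end{itemize}
Together with Theorem \ref{main}, this covers all $\Q$-curves. For example, the groups which occur in degree $9$ but not in degree $3$ are $C_{19}$, $C_{26}$, $C_{27}$, $C_{28}$, $C_{36}$, $C_{42}$ and $C_2\oplus C_{18}$.
\end{remark}

The ratio $(\#T)^2/\delta$ equals $432$ in the last row of Table \ref{tab2} and is at most $784/3$ in all other cases. This gives the optimal bound on the size of the torsion.

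\begin{corollary}
If $E$ is a non-CM $\Q$-curve over a number field $K$ of odd degree $d$, then $\#E(K)_{\tors}\le12\sqrt{3d}$. The bound is attained exactly in the degrees $d=3^{2k-3}$ with $k\ge3$.
\end{corollary}

Novak observed that in odd prime degree, $\Q$-curves have the same torsion subgroups as curves with rational $j$-invariant. We determine how far this extends.

\begin{theorem}\label{compare}
Let $d$ be odd. The groups which occur in degree $d$ for a non-CM $\Q$-curve, but for no non-CM curve with rational $j$-invariant, are exactly
\begin{itemize}
\item $C_2\oplus C_{2\cdot3^k}$, if $v_3(d)=2k-3$ with $k\ge3$;
\item $C_{7^k}$, if $v_7(d)=2k-3$ with $k\ge2$, and $9\mid d$;
\item $C_{2\cdot7^k}$, if $v_7(d)=2k-3$ with $k\ge2$, and $27\mid d$.
\end{itemize}
With CM curves included, $\Q$-curves and curves with rational $j$-invariant have the same torsion subgroups in every odd degree $d\le25$, but not in degree $27$.
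\end{theorem}

\begin{remark}
We do not treat even degrees. There Proposition \ref{CNthm} fails, and one meets the rational points on Atkin--Lehner quotients of $X_0(N)$, which are the subject of an open conjecture of Elkies \cite{El}.
\end{remark}

Two ideas are taken from earlier work. Comparing the indices of Galois images of isogenous curves is the method of \cite{BN}, and locating a $\Q$-curve in the isogeny graph of a rational curve is the method of \cite{No}. The main difficulty is that the cubic field generated by a point of order $2$ may lie in a $3$-power division field. Entanglements of this kind were studied computationally in \cite{BGRW} and \cite[Section 7]{BN}, and our lower bounds for cyclic groups overlap with the ones obtained there. We control the entanglement by Kummer theory over $\Q(\sqrt{-3})$. Besides the quoted theorems, we use the Mordell--Weil groups of nine elliptic curves from Cremona's tables \cite{Cr}. All other calculations can be checked by hand.

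Section \ref{general} collects results on Galois images and isogeny graphs. Section \ref{three} concerns rational elliptic curves with a $3$-isogeny. In Section \ref{necessity} we prove that the conditions of Theorem \ref{main} are necessary. In Section \ref{final} we construct the required curves and prove Theorem \ref{compare}.

\section{General results}\label{general}

From now on, elliptic curves are non-CM unless we say otherwise. We write $G_K$ for the absolute Galois group of $K$ and $\rho_{E,p^\infty}$ for the representation on the Tate module $T_pE$. The letter $A$ always denotes an elliptic curve over $\Q$, and $\Delta$ is its discriminant. For $a,b\in\Q^\times$, we write $a\sim b$ if $a/b$ is a square. Thus $\Delta\sim j(A)-1728$. We put $j_0=2268945/128$.

\begin{theorem}\label{isog}
\leavevmode
\begin{enumerate}
\item \textup{\cite{Ma2,Ke}} If $A$ has a cyclic $N$-isogeny over $\Q$, then $N\le13$ or $N\in\{15,16,17,18,21,25,37\}$. If $N=11$, then $j(A)$ is $-11^2$ or $-11\cdot131^3$.
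\item \textup{\cite[Proposition 3.3]{CN}} If $p$ is an odd prime and $A$ has a $p$-isogeny over a field of odd degree, then it has one over $\Q$, unless $p=7$ and $j(A)=j_0$.
\item \textup{\cite[Proposition 4.1]{BN}, \cite[Proposition 7.1]{BRW}} A $\Q$-curve over a field of odd degree has no point of order $16$ and no point of prime order greater than $13$.
\end{enumerate}
\end{theorem}

If a $\Q$-isogeny class contains cyclic isogenies of coprime degrees $N_1$ and $N_2$, then it contains one of degree $N_1N_2$. We will often combine this with part (1) without comment.

For an odd prime $p$, put
\[ i_p(A)=v_p\big([\GL_2(\Z_p):\rho_{A,p^\infty}(G_\Q)]\big). \]
Over any number field, the index of the $p$-adic image is an isogeny invariant, because Haar measure on $\GL_2(\Q_p)$ is invariant under conjugation \cite[Proposition 2.1.1]{Gr}. Its $p$-adic valuation is also unchanged by quadratic twists.

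\begin{theorem}\label{images}
\leavevmode
\begin{enumerate}
\item \textup{\cite{Gr,GRSS}} Suppose that $A$ has a rational $p$-isogeny. If $p\in\{7,11,13\}$, then $i_p(A)=0$. If $p=5$, then $i_5(A)\le1$, and $i_5(A)=0$ unless the $\Q$-isogeny class of $A$ contains a cyclic $25$-isogeny.
\item \textup{\cite[Theorem 1.5]{Zy}, \cite[Table 1]{RSZB}, \cite[\S3.3]{BGRW}} Suppose that $j(A)=j_0$. Then $A$ has no rational isogeny of prime degree. For a suitable twist, the mod $7$ image is the group of order $18$ of diagonal and antidiagonal matrices with nonzero entries in $\{1,2,4\}$. The $7$-adic image contains $I+7M_2(\Z_7)$, so $i_7(A)=1$.
\end{enumerate}
\end{theorem}

A point of odd order lets us remove the twist that is implicit in Proposition \ref{CNthm}.

\begin{lemma}\label{untwist}
Let $E$ be a $\Q$-curve over a field $K$ of odd degree, with a $K$-rational point of odd prime order $p$. Then $E$ is $K$-isogenous to some $A/\Q$. If $j(E)\in\Q$, we can take $A$ to be $K$-isomorphic to $E$. If $j(A)=j_0$, then $p=7$, and we can arrange that $\Q(A[7])$ has degree $18$ and that $G_K$ acts on $A[7]$ through a group of order $2$.
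\end{lemma}

\begin{proof}
The curve $E$ is $K$-isogenous to the twist of some $A/\Q$ by a character $\psi\colon G_K\to\{\pm1\}$. If $j(E)\in\Q$, it is isomorphic to such a twist. The character $\psi$ is a constituent of the $G_K$-module $A[p]$. It suffices to extend $\psi$ to a character $G_\Q\to\{\pm1\}$ and to twist $A$ by the extension.

If $A$ has a rational $p$-isogeny, then $\psi$ is the restriction of a character $\lambda\colon G_\Q\to\F_p^\times$. As $\lambda^2$ is trivial on $G_K$, it has odd order $n$. Then $\lambda^n$ is the required extension.

Otherwise $p=7$ and $j(A)=j_0$, and we start from the twist in Theorem \ref{images}(2). The image of $G_K$ is reducible and contains a complex conjugation, which is antidiagonal. So its diagonal elements are scalars. They have eigenvalue $\pm1$, so they are trivial. Hence the image of $G_K$ has order $2$, and $\psi$ is trivial or the character of $\Q(\sqrt{-7})$. Twisting by this character does not change $\Q(A[7])$.
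\end{proof}

Let $\Gamma_1(p^k)\subset\GL_2(\Z_p)$ be the group of matrices congruent to $\sm{1&*\\0&*}$ modulo $p^k$. Its index is $p^{2k-2}(p^2-1)$. The next lemma is \cite[Lemma 4.6]{BN} with two correction terms.

\begin{lemma}\label{index}
Let $K$ be a number field and $p$ an odd prime. Let $E$ be $K$-isogenous to a quadratic twist of $A$, and suppose that $E(K)$ has a point of order $p^k$, where $k\ge1$. Choose a basis in which $\rho_{E,p^\infty}(G_K)\subset\Gamma_1(p^k)$, and let $e$ be the $p$-adic valuation of the index of this inclusion. If $F\subset K$ is a subfield with $F\cap\Q(A[p^\infty])=\Q$, then
\[ v_p([K:\Q])\ \ge\ 2k-2-i_p(A)+e+v_p([F:\Q]). \]
\end{lemma}

\begin{proof}
The index of $\rho_{A,p^\infty}(G_K)$ in $\GL_2(\Z_p)$ has valuation $2k-2+e$. The index of $\rho_{A,p^\infty}(G_F)=\rho_{A,p^\infty}(G_\Q)$ has valuation $i_p(A)$. The quotient of the two indices divides $[K:F]$.
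\end{proof}

In the situation of the lemma, we call the point \emph{tight} if $v_p([K:\Q])=2k-2-i_p(A)$.

\begin{corollary}\label{lift}
If $E(K)$ has a tight point $P$ of order $p^k$, then $E$ has a tight point of order $p^{k+1}$ over an extension of $K$ of degree $p^2$.
\end{corollary}

\begin{proof}
If $pQ=P$, then $[K(Q):K]\le p^2$. This degree is divisible by $p^2$ by Lemma \ref{index}.
\end{proof}

\subsection{Isogeny graphs}

The curves which are $K$-isogenous to $A$ by an isogeny of $p$-power degree form a tree, whose edges are the $K$-rational $p$-isogenies. Its vertices correspond to the homothety classes of $G_K$-stable lattices in $T_pA\otimes\Q_p$, and its paths of length $n$ correspond to cyclic $p^n$-isogenies. Every curve which is $K$-isogenous to $A$ is related to a vertex by a $K$-isogeny of degree prime to $p$.

Let $\Sigma\cong S_3$ be the subgroup of $\GL_2(\Z)$ which permutes the vectors $(1,0)$, $(0,1)$ and $(-1,-1)$. The reduction of $\pm\Sigma$ modulo $4$ is the group $H_{20}$ of \cite{RZB}.

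\begin{lemma}\label{two}
Let $K$ have odd degree, let $E$ be $K$-isogenous to $A$, and suppose that $T=E(K)_{\tors}$ has even order. Then $A$ has a point of order $2$ over $K$, and its field of definition $F$ is either $\Q$ or a cubic field.
\begin{enumerate}
\item If $F=\Q$ and $2^n\mid\#T$, then the $\Q$-isogeny class of $A$ contains a cyclic $2^n$-isogeny.
\item If $F$ is cubic and $4\mid\#T$, then $8\nmid\#T$, and one of the following holds:
\begin{enumerate}
\item $\Delta\sim1$ and $T[2^\infty]\cong C_2\oplus C_2$;
\item $\Delta\sim-1$ and the mod $4$ image of $A$ is conjugate to a subgroup of $\pm\Sigma$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K$ has a real embedding, $2^n\mid\#T$ implies that $T$ contains $C_{2^n}$ or $C_2\oplus C_{2^{n-1}}$. In both cases the $2$-isogeny tree of $A$ over $K$ contains a path of length $n$. In particular, $A$ has a point of order $2$ over $K$. The group $\rho_{A,2^\infty}(G_F)$ is pro-$2$ and $[K:F]$ is odd, so
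\begin{equation}\label{same2}
\rho_{A,2^\infty}(G_K)=\rho_{A,2^\infty}(G_F).
\end{equation}
This proves (1). Now let $F$ be cubic and let $4\mid\#T$.

Suppose first that $A$ has a $K$-rational cyclic subgroup of order $2^r$ with $r\ge2$. By \eqref{same2} it is defined over $F$, so it has three conjugates, which contain the three points of order $2$. They have generators with sum zero, and a matrix preserving each of them is scalar. Hence, in a suitable basis, every element of the mod $2^r$ image is $c\sigma$ with $c$ scalar and $\sigma\in\Sigma$. Its determinant is $c^2\operatorname{sgn}(\sigma)$. The determinant is surjective, so $r=2$, and the mod $4$ cyclotomic character is the sign of the action on the points of order $2$. This gives (b). As $\sqrt{-1}\notin K$, the vertex $A$ has only one neighbour. All vertices are within distance $2$ of $A$, so the tree has no path of length $3$.

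Suppose now that there is no such subgroup. Then all other vertices are adjacent to $A$, and again there is no path of length $3$. There is a path of length $2$, so $A[2]\subset A(K)$ and $\Delta\sim1$. Thus $F$ is cyclic and totally real. If $T$ has a point of order $4$, then so does a neighbour of $A$. Write $A$ and this neighbour as
\[ y^2=x(x-a)(x-b),\qquad y^2=x\big(x^2+2(a+b)x+(a-b)^2\big), \]
where $a,b\in F^\times$ are differences of conjugate numbers. The only $K$-rational point of order $2$ on the second curve is $(0,0)$. Its halves have $x=\pm(a-b)$ and $y^2=4ax^2$ or $y^2=4bx^2$. So $a$ or $b$ is a square in $K$, and hence in $F$. This is impossible, because $a$ and $b$ have trace zero. This gives (a).
\end{proof}

\begin{lemma}\label{no4}
If $A$ has a rational isogeny of degree $5$ or $13$, then $\Delta\not\sim\pm1$. If it has one of degree $11$, then $\Delta\not\sim1$ and the mod $4$ image is not conjugate to a subgroup of $\pm\Sigma$.
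\end{lemma}

\begin{proof}
In the usual coordinate $u$ on $X_0(5)$ and on $X_0(13)$, the function $j-1728$ is a square times $u(u^2+22u+125)$ and $u(u^2+6u+13)$ respectively. The four curves
\[ \pm y^2=u(u^2+22u+125),\qquad \pm y^2=u(u^2+6u+13) \]
have conductors $20$, $80$, $52$ and $208$, and each has Mordell--Weil group $C_2$ \cite{Cr}. So their rational points lie over the cusps $u=0,\infty$.

In degree $11$, the number $j(A)-1728$ is negative and $j(A)$ is a $3$-adic unit. Hence $\Delta\not\sim1$, and some quadratic twist of $A$ has good ordinary reduction at $3$. For this twist, Frobenius at $3$ has determinant $3$ and trace $a_3$ with $0<|a_3|\le3$. But the elements of $\pm\Sigma$ of determinant $-1$ have trace $0$, and being contained in $\pm\Sigma$ is preserved by twisting.
\end{proof}

\section{Elliptic curves with a rational $3$-isogeny}\label{three}

\subsection{Modular curves and cubic fields}

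Let $\omega$ be a primitive cube root of unity, and put
\[ S(x)=\frac{x^3-3x+1}{x^2-x},\qquad \kappa(u)=\frac{u+3\omega}{u+3\omega^2}. \]
The equations $S(x)=u$ define the simplest cubic fields of Shanks \cite{Sh}. The function $S$ is invariant under the map $x\mapsto1/(1-x)$, which has order $3$. From $S(x)+3\omega=(x+\omega)^3/(x^2-x)$ we get
\begin{equation}\label{kummer}
\kappa(S(x))=\Big(\frac{x+\omega}{x+\omega^2}\Big)^3.
\end{equation}
For $u\in\Q$, let $F_u$ be the field generated by a solution of $S(x)=u$. It is $\Q$ or a cyclic cubic field, and $F_u(\omega)=\Q(\omega,\sqrt[3]{\kappa(u)})$.

\begin{lemma}\label{fermat}
Let $L$ be a number field of odd degree.
\begin{enumerate}
\item For $u\in L$, the equation $S(x)=u$ is solvable in $L$ if and only if $\kappa(u)$ is a cube in $L(\omega)$.
\item If $m,s\in L$ satisfy $m^3=s^3+27$, then $S(x)=m+3$ is solvable in $L$ if and only if $S(x)=s$ is.
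\end{enumerate}
\end{lemma}

\begin{proof}
One direction of (1) is \eqref{kummer}. Conversely, let $\kappa(u)=\gamma^3$. The norm of $\gamma$ is a cube root of unity in $L$, so it is $1$. Since $\gamma^3\neq1$, Hilbert's Theorem 90 gives $\gamma=(x+\omega)/(x+\omega^2)$ with $x\in L\setminus\{0,1\}$. As $\kappa$ is injective, $S(x)=u$.

If $X^3+Y^3+Z^3=0$, then $(X+Y+Z)^3=3(X+Y)(Y+Z)(Z+X)$. For $(X,Y,Z)=(-m,3\omega,s)$ this reads
\[ (s-m+3\omega)^3=3(m-s)(m+3+3\omega^2)(s+3\omega). \]
Dividing by the conjugate equation gives $\kappa(s)=\kappa(m+3)\kappa(s-m)^3$. So (2) follows from (1).
\end{proof}

We use the following standard coordinates; see \cite[Table 1]{SZ}. The curve $X_0(3)$ has a coordinate $t$, which we call the \emph{parameter} of a $3$-isogeny, such that
\[ j=\frac{(t+27)(t+3)^3}{t}=1728+\frac{(t^2+18t-27)^2}{t}. \]
In particular $\Delta\sim t$. The dual isogeny has parameter $729/t$. There are coordinates $x$ on $X_1(9)$ and $m$ on $X_0(9)$ in which the maps $X_1(9)\to X_0(9)\to X_0(3)$ are
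\begin{equation}\label{nine}
m+3=S(x),\qquad t+27=m^3.
\end{equation}
So a $3$-isogeny over a field $K$ is the first step of a cyclic $9$-isogeny over $K$ if and only if $t+27$ is a cube in $K$.

A curve with parameter $t$ is a twist of $Y^2+XY+Y/(t+27)=X^3$. The points of order $2$ on this model have $X=-1/z^2$, where
\begin{equation}\label{six}
t+27=\frac{z^3}{z+2},\qquad\text{that is,}\qquad t=\frac{(z-6)(z+3)^2}{z+2}.
\end{equation}
This is the map $X_0(6)\to X_0(3)$. If $t=\tau^2$ with $\tau\in\Q$ and $S(x)=(\tau+3)/2$, then $t+27=4(x^2-x+1)^3/(x^2-x)^2$. So $z=-2-2/(x^2-x)$ solves \eqref{six}. Since $\Delta\sim1$, it follows that
\begin{equation}\label{twofield}
\Q(A[2])\subset F_{(\tau+3)/2}\qquad\text{if }t=\tau^2.
\end{equation}

The possible groups $\pm\rho_{A,3^\infty}(G_\Q)$ are those of \cite[Table 1]{SZ}, by \cite{RSZB} and \cite{BBHJM}. The result and the table are also reproduced in \cite[Section 2]{AG}. We need the following part of it.

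\begin{theorem}\label{3adic}
Suppose that $A$ has a rational $3$-isogeny. Then $i_3(A)\le2$.
\begin{enumerate}
\item Suppose that $A$ has a rational cyclic $9$-isogeny, with coordinate $m$, and that $i_3(A)=2$. Then either $m-3$ is a rational cube, or a twist of $A$ over $\Q$ has a point of order $9$ over $\Q(\zeta_9)^+$.
\item Suppose that the $\Q$-isogeny class of $A$ contains no cyclic $9$-isogeny, and let $t$ be the parameter of the unique rational $3$-isogeny of $A$. Then $i_3(A)\ge1$ if and only if $t=s^3$ with $s\in\Q$. In that case, $i_3(A)=2$ if and only if $s$ equals $S(x)$, $9/S(x)$ or $3-9/S(x)$ for some $x\in\Q\setminus\{0,1\}$.
\end{enumerate}
\end{theorem}

In the notation of \cite{SZ}, the alternatives in (1) are the groups of type $27A^0$ and $9I^0$. For the latter, the intersection with $\mathrm{SL}_2$ is that of $\pm\Gamma_1(9)$, so the square of the isogeny character factors through the determinant modulo $9$. The groups in (2) are those of type $9C^0$ and $9J^0$. We have substituted $1-2x$ for the variable in the three maps of type $9J^0$.

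\subsection{Eliminating small $3$-adic images}

\begin{proposition}\label{rational2}
Suppose that $A$ has a rational $3$-isogeny and a rational point of order $2$. Then $i_3(A)\le1$. Moreover, $i_3(A)=0$ unless the $\Q$-isogeny class of $A$ contains a cyclic $9$-isogeny.
\end{proposition}

\begin{proof}
We first claim that for $n\in\{3,9\}$, every rational solution of
\begin{equation}\label{bielliptic}
y^2=(u^3+1)^2-4nu^3
\end{equation}
has $u\in\{0,-1\}$. (The curve with $n=9$ also appears in \cite{AG}.) If $u\ne-1$, then $X=-nu/(u+1)^2$ and $W=ny/(u+1)^3$ satisfy $W^2=4X^3+(3X+n)^2$. This is the curve 162c1 for $n=3$ and the curve 54a1 for $n=9$. Both have Mordell--Weil group $C_3$ \cite{Cr}. So $X=0$, which proves the claim.

Let $t$ be the parameter of a rational $3$-isogeny of $A$, and let $z\in\Q$ satisfy \eqref{six}. If $t$ is a cube, then $(z+2)(z+3)/(z-6)=u^3$ with $u\in\Q^\times$. The discriminant of this quadratic equation in $z$ is $u^6-34u^3+1$. By the claim for $n=9$, we have $u=-1$. Then $z\in\{0,-6\}$ and $j(A)\in\{0,54000\}$, which are CM values. So $t$ is not a cube, and Theorem \ref{3adic}(2) gives the second assertion.

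It remains to exclude $i_3(A)=2$ when the class contains a cyclic $9$-isogeny. We may assume that this isogeny starts at $A$. No elliptic curve over $\Q$ has a point of order $18$ over $\Q(\zeta_9)^+$ \cite[Theorem 1.3]{CDKN}, so $m-3$ is a cube by Theorem \ref{3adic}(1). Put $\mu=z/m$. By \eqref{nine} and \eqref{six} we have $z+2=\mu^3$, and hence $m-3=(\mu-2)(\mu+1)^2/\mu$. Therefore $\mu(\mu+1)/(\mu-2)=u^3$ with $u\in\Q^\times$. The discriminant of this equation in $\mu$ is $u^6-10u^3+1$. By the claim for $n=3$, we have $u=-1$. But $12$ is not a square.
\end{proof}

\begin{lemma}\label{genus2}
Let $D\in\{1,-1,-3\}$. There is no $x\in\Q\setminus\{0,1\}$ with $S(x)\sim D$.
\end{lemma}

\begin{proof}
Put $g(x)=x(x-1)(x^3-3x+1)$. Let $\mathcal C$ be the genus $2$ curve $y^2=Dg(x)$, and let $J$ be its Jacobian. We first show that $J(\Q)$ is finite.

The curve has the model $Y^2=D^5g(X/D)$. The right side is monic with integer coefficients, and its discriminant is a power of $3$. Its roots $e_1<\dots<e_5$ are real. The roots $e_2$ and $e_4$ are rational, and the other three are conjugate generators of $L=\Q(\zeta_9)^+$. The functions $X-e_i$ define the injective descent map \cite{Sch}
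\[ J(\Q)/2J(\Q)\longrightarrow \Q^\times/\Q^{\times2}\times\Q^\times/\Q^{\times2}\times L^\times/L^{\times2}. \]
Let $(d_2,d_4,\eta)$ be the image of a class which is trivial in $J(\Q_3)/2J(\Q_3)$.

The three components have even valuation at the primes above $3$, by assumption. The same holds above any prime $p\ne3$, including $p=2$. Indeed, at a point over a finite extension of $\Q_p^{\mathrm{nr}}$, either the five numbers $X-e_i$ have the same negative valuation, or at most one has nonzero valuation. Their product is a square, so all five valuations are even, and taking norms to $\Q_p^{\mathrm{nr}}$ preserves this.

Thus $d_2$ and $d_4$ are $\pm1$ modulo squares. They are squares in $\Q_3$, so they are trivial. At a real point with $Y\ne0$, the numbers $X-e_1$, $(X-e_2)(X-e_3)$ and $(X-e_4)(X-e_5)$ are positive. It follows that $\eta$ is totally positive. Since $L$ has narrow class number one, $\eta$ is a square. Hence $J(\Q)/2J(\Q)$ injects into $J(\Q_3)/2J(\Q_3)$. The cubic factor of $g$ is irreducible over $\Q_3$, so the latter group has order $\#J(\Q_3)[2]=4=\#J(\Q)[2]$. Therefore $J(\Q)$ is finite, and $\mathcal C(\Q)$ injects into $\mathcal C(\F_p)$ for $p=5$ and $p=7$.

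Suppose that $S(x)\sim D$, where $x=a/b$ in lowest terms. Then $x$ gives a rational point of $\mathcal C$ which is not a Weierstrass point, and $ab(a-b)(a^3-3ab^2+b^3)\sim D$. The four factors are pairwise coprime.

If $D=\pm1$, then $|a|$, $|b|$ and $|a-b|$ are squares, and one of them is the sum of the other two. So one of them is divisible by $5$. Our point is then congruent modulo $5$ to a rational Weierstrass point, contradicting injectivity.

If $D=-3$, then the orbit of $x$ under $x\mapsto1/(1-x)$ gives six rational points, in addition to the three rational Weierstrass points. But $-3$ is a square modulo $7$, and the values of $g$ at $2,3,4,5,6$ are $6,2,6,1,6$ modulo $7$. So $\#\mathcal C(\F_7)=7<9$, again a contradiction.
\end{proof}

\begin{proposition}\label{disc}
Suppose that $A$ has a rational $3$-isogeny and that $\Delta\sim D$ with $D\in\{1,-1,-3\}$. Then the $\Q$-isogeny class of $A$ contains no cyclic $9$-isogeny. If $i_3(A)=2$, then $D=-3$ and $\kappa(s)/\omega$ is a cube in $\Q(\omega)$, where $t=s^3$.
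\end{proposition}

\begin{proof}
Isogenies of odd degree preserve the square class of $\Delta$. So a cyclic $9$-isogeny in the class gives $m\in\Q$ with $m^3-27\sim D$. For $D=1,-1,-3$ respectively, this is a rational point with $y\neq0$ on
\[ y^2=m^3-27,\qquad y^2=(-m)^3+27,\qquad y^2=(-m/3)^3+1. \]
These CM curves have conductors $36$, $144$, $36$ and Mordell--Weil groups $C_2$, $C_2$, $C_6$ \cite{Cr}. Hence $m\in\{0,-6\}$, which gives the CM values $j=0$ and $j=-12288000$. This proves the first assertion.

Now let $i_3(A)=2$. We have $s\sim t\sim D$. By Theorem \ref{3adic}(2) and Lemma \ref{genus2},
\[ s=3-\frac9{S(x)}=3\,\frac{x^3-3x^2+1}{x^3-3x+1} \]
for some rational $x$. Both cubics are Eisenstein at $3$ as polynomials in $x+1$, so their values have the same $3$-adic valuation. Hence $v_3(s)=1$ and $D=-3$. Finally, $s+3\omega=-3\omega^2(S(x)+3\omega)/S(x)$. So $\kappa(s)=\omega\,\kappa(S(x))$, and \eqref{kummer} completes the proof.
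\end{proof}

\subsection{The isogeny class of $j=1792$}

When $t=w^6$, the two fields $F_{w^2}$ and $F_{(w^3+3)/2}$ are attached to $A$. They are both equal to $F_1$ when $w=-1$. In that case $t=1$ and $j(A)=1792$. We show that there is no other coincidence.

\begin{proposition}\label{coincide}
Let $w\in\Q^\times$. If $F_{w^2}$ and $F_{(w^3+3)/2}$ are the same cubic field, then $w=\pm1$.
\end{proposition}

\begin{proof}
By Kummer theory, $\kappa((w^3+3)/2)$ equals $\kappa(w^2)^{\pm1}$ times a cube in $\Q(\omega)$. Replacing $w$ by $-w$ inverts the first number, so we may assume that the sign is $+$. Suppose that $w\ne-1$, and put $u=(3-w^2)/(w+1)$. We have the identity
\[ \kappa\Big(\frac{w^3+3}{2}\Big)=\kappa(w^2)\,\kappa(u)\,\Big(\frac{w-\omega\theta}{w+\omega^2\theta}\Big)^3,\qquad \theta=1+2\omega. \]
It follows from the factorizations
\begin{align*}
w^3+3+6\omega&=(w-\theta)(w-\omega\theta)(w-\omega^2\theta),\\
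w^2+3\omega&=(w-\omega^2\theta)(w+\omega^2\theta),\\
-(w+1)(u+3\omega)&=(w-\theta)(w+\omega^2\theta)
\end{align*}
and their conjugates. So $\kappa(u)$ is a cube, and $u=S(x)$ for some $x\in\Q\setminus\{0,1\}$ by Lemma \ref{fermat}. Since $w^2+uw+u-3=0$, the number $u^2-4u+12$ is a square. Multiplying by $(x^2-x)^2$ gives a rational point on
\[ y^2=x^6-4x^5+10x^4-10x^3+5x^2-2x+1. \]
The substitution $x\mapsto-1/x$ turns this into the standard model $y^2=x^6+2x^5+5x^4+10x^3+10x^2+4x+1$ of $X_1(18)$. By Theorem \ref{mazur}, the only rational points of $X_1(18)$ are its six rational cusps. In our coordinate they lie over $x=0,1,\infty$, a contradiction.
\end{proof}

\begin{proposition}\label{example}
There are a number field $K$ of degree $9$ or $27$ and an elliptic curve $E/K$, which is $K$-isogenous to a curve with $j$-invariant $1792$, such that $C_2\oplus C_{54}\subset E(K)$.
\end{proposition}

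Proposition \ref{combine3} will show that the degree is $27$.

\begin{proof}
Let $m=\sqrt[3]{28}$ and $L=F_1(m)$. The field $F_1=\Q(\zeta_7)^+$ is defined by $x^3-x^2-2x+1$, so $L$ has degree $9$. Since $m^3=1^3+27$, Lemma \ref{fermat}(2) shows that $S(x)=m+3$ is solvable in $L$. By \eqref{nine}, there is a curve $E'/L$ with a point $P\in E'(L)$ of order $9$ such that $E'\to E'/\langle3P\rangle$ has parameter $t=1$. So $j(E')=1792$. By \eqref{twofield} with $\tau=-1$, we have $E'[2]\subset E'(L)$.

The dual isogeny has parameter $729$, and $729+27=(3m)^3$. So it extends to a cyclic $9$-isogeny over $L$. In other words, $E'$ has an $L$-rational subgroup $H\ne\langle3P\rangle$ of order $3$. Let $E=E'/H$. Then $E[2]\subset E(L)$, and the composite $E\to E'\to E'/\langle P\rangle$ is cyclic of degree $27$. Its kernel maps onto $\langle P\rangle$, so $G_L$ acts on the kernel by a character which is trivial modulo $9$. This character has order dividing $3$. Take $K$ to be the extension of $L$ that it cuts out.
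\end{proof}

\section{Torsion over number fields of odd degree}\label{necessity}

Throughout this section, $E$ is a non-CM $\Q$-curve over a field $K$ of odd degree $d$, and $T=E(K)_{\tors}$. We prove the following.

\begin{proposition}\label{necessary}
Either condition \textup{(1)} or \textup{(2)} of Theorem \ref{main} holds, or condition \textup{(3)} holds and $E$ lies in the isogeny class given in Table \ref{tab2}.
\end{proposition}

Since $K$ has a real embedding, $T$ is $C_n$ or $C_2\oplus C_{2n}$ for some $n$. If $T$ is a $2$-group, it appears in Theorem \ref{mazur} by Theorem \ref{isog}(3). So we assume that $T$ is not a $2$-group, and we fix $A/\Q$ as in Lemma \ref{untwist}. When $\#T$ is even, $F\subset K$ denotes the field from Lemma \ref{two}.

\subsection{Possible odd orders of points}

\begin{lemma}\label{casej0}
If $j(A)=j_0$, then $T$ is $C_{7^k}$ or $C_{2\cdot7^k}$, and $v_7(d)\ge2k-3$. In the first case $9\mid d$, and in the second $27\mid d$.
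\end{lemma}

\begin{proof}
By Theorems \ref{isog}(2) and \ref{images}(2), the only odd prime dividing $\#T$ is $7$, and $F$ is cubic if $\#T$ is even. We have $\Delta\sim j_0-1728=1431^2/2^7\sim2$, so $4\nmid\#T$ by Lemma \ref{two}. Lemma \ref{index} gives the bound on $v_7(d)$. The image of $G_K$ has index $9$ in $\Gal(\Q(A[7])/\Q)$, so $9\mid d$.

Suppose that $\#T$ is even. The only quadratic subfield of $\Q(A[7])$ is $\Q(\sqrt{-7})$, whereas the Galois closure of $F$ contains $\sqrt2$. So $F\cap\Q(A[7])=\Q$, and $9\mid[K:F]$.
\end{proof}

From now on $j(A)\ne j_0$. For each odd prime $p\mid\#T$ we have $p\le13$, and $A$ has a rational $p$-isogeny. One of the two characters of $G_\Q$ occurring in $A[p]$ is trivial on $G_K$. It cuts out a cyclic field $L_p\subset K$ of odd degree dividing $p-1$. Dividing by the kernel of the $p$-isogeny interchanges the two characters. So, after replacing $A$ by a $\Q$-isogenous curve, we may assume that $A$ has a point of order $p$ over $L_p$ for each such $p$. We have $L_3=L_5=\Q$. Theorem \ref{mazur} gives $[L_{11}:\Q]=5$ and $[L_{13}:\Q]=3$.

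When $3\mid\#T$, put $M=\Q(A[3^\infty])$. This is a pro-$3$ extension of $\Q(\sqrt{-3})$, so it has no other quadratic subfield. Consequently,
\begin{equation}\label{entangled}
\text{if $F$ is cubic and $F\subset M$, then $\Delta\sim1$ or $\Delta\sim-3$.}
\end{equation}

\begin{lemma}\label{case21}
Suppose that at least two odd primes divide $\#T$. Then $j(A)=-140625/8$. Either $T\cong C_{3^k7^l}$ and $3^{2k-1}7^{2l-2}\mid d$, or $T\cong C_{2\cdot3^k7^l}$ and $3^{2k}7^{2l-2}\mid d$.
\end{lemma}

\begin{proof}
By Theorem \ref{isog}(1), the set of odd primes dividing $\#T$ is $\{3,5\}$ or $\{3,7\}$. In the first case $A$ has a rational point of order $15$, which is impossible. In the second, $A$ has a point of order $21$ over $L_7$, which must be cubic. By \cite[Theorem 1]{Na}, this forces $j(A)=-140625/8$ and $L_7=\Q(\zeta_9)^+$.

There is no cyclic isogeny of degree $63$ or $42$ over $\Q$. So the class of $A$ contains no cyclic $9$-isogeny, and $F$ is cubic if $\#T$ is even. The parameter of the $3$-isogeny is $t=-81/2$. Hence $i_3(A)=0$ and $\Delta\sim-2$, and Lemma \ref{two} gives $4\nmid\#T$.

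Now apply Lemma \ref{index} with $p=7$ and $p=3$. For $p=3$ we have $e\ge1$, because $K\supset\Q(\zeta_9)^+$ while the determinant is surjective on $\Gamma_1(3^k)$. If $\#T$ is even, then $F\cap M=\Q$ by \eqref{entangled}, which gives one more factor $3$.
\end{proof}

It remains to treat the case in which the odd part of $T$ is $C_{p^k}$ for a single prime $p$.

\subsection{Combining the $2$-power torsion with a prime $p\ge5$}

\begin{lemma}\label{case5}
If $p\in\{5,11,13\}$, then Proposition \ref{necessary} holds.
\end{lemma}

\begin{proof}
There is no rational cyclic $4p$-isogeny, so Lemmas \ref{two} and \ref{no4} show that $4\nmid\#T$. We use Lemma \ref{index} and Theorem \ref{images}(1) to bound $v_p(d)$.

For $p=5$ we get $v_5(d)\ge2k-3$. Suppose that $\#T$ is even. If $F$ is cubic, then $3\mid d$. If $F=\Q$, then the class of $A$ contains no cyclic $25$-isogeny, so $v_5(d)\ge2k-2$.

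For $p=11$ and $p=13$ we get $[L_p:\Q]\,p^{2k-2}\mid d$. If $\#T$ is even, then $F$ is cubic by Theorem \ref{isog}(1), and it is not Galois by Lemma \ref{no4}. So $K$ contains the field $FL_p$, of degree $3[L_p:\Q]$. Finally, the two $j$-invariants which are possible for $p=11$ are $11$-isogenous to each other.
\end{proof}

\begin{lemma}\label{case7}
If $p=7$, then Proposition \ref{necessary} holds.
\end{lemma}

\begin{proof}
Lemma \ref{index} gives $7^{2k-2}\mid d$. If $\#T$ is even, then $F$ is cubic, so $3\mid d$ and $8\nmid\#T$. This settles every case except $T\cong C_{4\cdot7^k}$.

In that case Lemma \ref{two}(2)(b) applies, so $F$ is not Galois. By \eqref{same2}, some vertex of the $2$-isogeny tree of $A$ over $F$ has an $F$-rational point of order $4$. If $L_7=\Q$, this curve has a point of order $28$ over a cubic field, which is impossible by \cite[Theorem A]{DEHMZ}. So $L_7$ is cubic, and $K$ contains the field $FL_7$ of degree $9$.

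The curve $A$ has a rational $7$-isogeny and mod $4$ image inside $H_{20}$. Daniels and Gonz\'alez-Jim\'enez \cite{DGJ} showed that this forces $j(A)=351/4$ or $j(A)=-3^3\cdot13\cdot479^3/2^{14}$; see also \cite[\S3.4]{BGRW}. The $7$-isogeny preserves both conditions, so it interchanges these two values.
\end{proof}

\subsection{Combining the $2$-power torsion with the prime $3$}

Now let $p=3$. There is no rational cyclic $24$-isogeny, so $8\nmid\#T$ by Lemma \ref{two}. If $k=1$, then $T$ appears in Theorem \ref{mazur}. We therefore assume that $k\ge2$. Put $f=1$ if $\#T$ is even and $F\not\subset M$, and $f=0$ otherwise. Lemma \ref{index} reads
\begin{equation}\label{bound3}
v_3(d)\ge2k-2-i_3(A)+e+f.
\end{equation}
In particular $v_3(d)\ge2k-4$, which settles the case $T\cong C_{3^k}$. For the other groups we need to understand the case $e=0$. Replacing $A$ by a $3$-isogenous curve over $\Q$ does not change $F$, $M$, $i_3(A)$ or the square class of $\Delta$.

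\begin{lemma}\label{line}
Suppose that $e=0$, that $i_3(A)\ge1$, and that the $\Q$-isogeny class of $A$ contains no cyclic $9$-isogeny. After replacing $A$ by its $3$-isogenous curve if necessary, the following hold, where $t=s^3$.
\begin{enumerate}
\item We have $k\ge3$, and the lattice $T_3E\subset T_3A\otimes\Q_3$ is not $G_\Q$-stable.
\item We have $F_s\subset K\cap M$, and $\omega$ is not a cube in $K(\omega)$.
\item If $i_3(A)=1$, then $K\cap M$ contains at most one cyclic cubic field.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Gamma_1(3^k)$ has a pro-$3$ subgroup of index $2$, and complex conjugation lies outside it. So $e=0$ gives $\rho_{E,3^\infty}(G_K)=\Gamma_1(3^k)$. Taking determinants shows that $[K(\zeta_9):K]=6$, so $\omega$ is not a cube in $K(\omega)$.

An isogeny of degree prime to $3$ does not change $T_3E$, so we may assume that $E$ is a vertex of the $3$-isogeny tree of $A$ over $K$. Let $P\in E(K)$ have order $3^k$. The image of $G_K$ contains $\sm{1&0\\0&-1}$, $\sm{1&1\\0&1}$ and $\sm{1&0\\3^k&1}$. Hence the only $K$-rational cyclic $3$-subgroups of $E$ are the subgroups of $\langle P\rangle$. The tree is therefore the path
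\[ E=E_0\longrightarrow E_1\longrightarrow\cdots\longrightarrow E_k,\qquad E_a=E/\langle3^{k-a}P\rangle. \]
The kernel of every composite of these arrows is generated by a $K$-rational point.

The tree over $\Q$ is a single edge $E_a\to E_{a+1}$, and we take $A=E_a$. By Theorem \ref{3adic}(2), its parameter is $t=s^3$. This edge can be continued to the right if and only if $t+27$ is a cube in $K$. It can be continued to the left if and only if $729/t+27=(3/s)^3(t+27)$ is a cube in $K$. The two conditions are equivalent, and one of them holds because $k\ge2$. So $1\le a\le k-2$, which proves (1).

The kernel of $A\to E_{a+2}$ is generated by a point of order $9$ defined over $K\cap M$. By \eqref{nine}, there are $m,x\in K\cap M$ with $m^3=s^3+27$ and $S(x)=m+3$. Lemma \ref{fermat}(2) now gives $F_s\subset K\cap M$, which proves (2).

Let $i_3(A)=1$. There is no rational cyclic $9$-isogeny, so $\Q(m)$ is a non-Galois cubic field. The cyclic $27$-isogeny $E_{a-1}\to E_{a+2}$ is defined over $\Q(m)$. Its character is trivial modulo $3$, since this is so over $K$ and $[K:\Q(m)]$ is odd. Thus $G_{\Q(m)}$ acts on $T_3E_{a-1}$ through a subgroup of
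\[ B=\left\{\sm{\alpha&\beta\\ \gamma&\nu}\in\GL_2(\Z_3):\ \alpha\equiv1\ (\mathrm{mod}\ 3),\ \gamma\equiv0\ (\mathrm{mod}\ 27)\right\}. \]
The group $B$ has index $72$, while the index of the image has $3$-adic valuation at most $i_3(A)+1=2$. As in the first paragraph, the image is all of $B$.

The group $B$ is generated by its diagonal matrices and its upper and lower unitriangular matrices. Conjugation by $\sm{1&0\\0&-1}\in B$ inverts the unitriangular ones. So a continuous homomorphism $B\to\F_3$ is determined by its restriction to the diagonal subgroup $(1+3\Z_3)\times\Z_3^\times$, and such homomorphisms form a space of dimension at most $2$. One of them, coming from the determinant, is nontrivial on $G_K$. Those which are trivial on $G_K$ therefore form a space of dimension at most $1$. Since $\Q(m)$ is not Galois, homomorphisms $\Gal(M/\Q)\to\F_3$ restrict injectively to $\Gal(M/\Q(m))\cong B$. This proves (3).
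\end{proof}

\begin{proposition}\label{combine3}
\leavevmode
\begin{enumerate}
\item If $\#T$ is even, then $v_3(d)\ge2k-3$.
\item If $4\mid\#T$ and $v_3(d)=2k-3$, then $k\ge3$ and $T\cong C_2\oplus C_{2\cdot3^k}$. Moreover, $E$ is isogenous to a curve with $j$-invariant $1792$, and $j(E)\notin\Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $v_3(d)=2k-4$. By \eqref{bound3}, we have $i_3(A)=2$ and $e=f=0$. By Proposition \ref{rational2}, the field $F$ is cubic. It lies in $M$, so $\Delta\sim1$ or $\Delta\sim-3$ by \eqref{entangled}. By Proposition \ref{disc}, the class of $A$ contains no cyclic $9$-isogeny. Choose $A$ as in Lemma \ref{line}. Then $\kappa(s)$ is a cube in $K(\omega)$ and $\omega$ is not. But Proposition \ref{disc} says that $\kappa(s)/\omega$ is a cube, a contradiction.

(2) If $F=\Q$, then the class of $A$ contains a cyclic $4$-isogeny by Lemma \ref{two}, and hence no cyclic $9$-isogeny. Proposition \ref{rational2} gives $i_3(A)=0$, which contradicts \eqref{bound3}. So $F$ is cubic, and $\Delta\sim\pm1$ by Lemma \ref{two}. By Proposition \ref{disc}, the class contains no cyclic $9$-isogeny and $i_3(A)\le1$. Now \eqref{bound3} forces $i_3(A)=1$ and $e=f=0$. Thus $F\subset M$, and $\Delta\sim1$ by \eqref{entangled}. Lemma \ref{two} gives $T\cong C_2\oplus C_{2\cdot3^k}$.

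Choose $A$ as in Lemma \ref{line}. Then $k\ge3$. Since $s\sim\Delta\sim1$, we can write $s=w^2$ and $t=w^6$. By \eqref{twofield}, we have $F=F_{(w^3+3)/2}$. The field $F_s$ is cubic by Lemma \ref{genus2}. Both fields are cyclic and lie in $K\cap M$, so they are equal. Proposition \ref{coincide} gives $t=1$, and so $j(A)=1792$.

If $j(E)$ were rational, we could have started with a curve $A$ which is $K$-isomorphic to $E$, by Lemma \ref{untwist}. We have changed $A$ only by $\Q$-isogenies, so $T_3E$ would be $G_\Q$-stable. This contradicts Lemma \ref{line}(1).
\end{proof}

Together with Lemmas \ref{casej0}--\ref{case7}, this proves Proposition \ref{necessary}.

\section{Existence and comparison with rational $j$-invariants}\label{final}

\begin{proposition}\label{exist}
Let $(T,\delta)$ be an entry of Table \ref{tab1} or Table \ref{tab2}. There is a non-CM $\Q$-curve $E$ over a field $K$ of degree $\delta$ with $E(K)_{\tors}\cong T$. For Table \ref{tab1}, there are infinitely many possible values of $j(E)$. Except in the last three rows of Table \ref{tab2}, one can take $E$ to be defined over $\Q$.
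\end{proposition}

\begin{proof}
We first construct curves with $T\subset E(K)$. In each of the following examples, a generator of the odd part of the group is tight.
\begin{enumerate}
\item Curves over $\Q$ with torsion $C_9$. Here $i_3=2$, by Lemma \ref{index} and Theorem \ref{3adic}.
\item Curves over $\Q$ with torsion $C_{12}$ or $C_2\oplus C_6$. Their classes contain no cyclic $9$-isogeny, so $i_3=0$ by Proposition \ref{rational2}.
\item Curves over $\Q$ with torsion $C_{10}$ or $C_7$. Here $i_5=0$ or $i_7=0$ respectively.
\item Curves over $\Q$ with torsion $C_{25}$ over a quintic field \cite{GJ}. Here $i_5=1$, by Lemma \ref{index} and Theorem \ref{images}.
\item Curves over $\Q$ with torsion $C_{13}$ or $C_2\oplus C_{14}$ over a cubic field \cite{Na}.
\item A curve over $\Q$ with $j=-121$, twisted so that its isogeny character has order $5$. It has a point of order $11$ over a quintic field.
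\item A curve over $\Q$ with $j=351/4$ and a point of order $28$ over a field of degree $9$. This example is due to Gonz\'alez-Jim\'enez and Najman; see \cite[Theorem 2]{BGRW} and the discussion following it.
\item The curve of Proposition \ref{example}. Its field has degree $27$ by Proposition \ref{necessary}, and $i_3=1$ by Theorem \ref{3adic} and Proposition \ref{disc}.
\item The following curve with a point of order $49$ in degree $63$. Let $A$ be the twist with $j(A)=j_0$ from Theorem \ref{images}(2), and let $L\subset\Q(A[7])$ be the field of degree $9$ fixed by a complex conjugation. Over $L$ we have $A[7]=\langle P\rangle\oplus H$, where $P\in A(L)$ and $H$ is $G_L$-stable. The composite $A/H\to A\to A/\langle P\rangle$ is a cyclic $49$-isogeny whose character is trivial modulo $7$. So $A/H$ has a point of order $49$ over an extension of $L$ of degree dividing $7$. Since $i_7(A)=1$, this degree is $7$ by Lemma \ref{index}.
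\end{enumerate}
Each of the groups in (1)--(5) occurs for infinitely many $j$-invariants. Repeated use of Corollary \ref{lift} gives the rows of the tables with $T=C_{p^k}$, $C_{4p^k}$ or $C_2\oplus C_{2p^k}$. It also gives $C_{2\cdot5^k}$ in degree $5^{2k-2}$.

For $C_{3^k7^l}$, take the curve over $\Q$ with a point of order $21$ over $\Q(\zeta_9)^+$ \cite{Na}. Its point of order $3$ is rational, and it is tight by the proof of Lemma \ref{case21}. So the curve has a point of order $3^k$ in degree $3^{2k-2}$. Taking the compositum with $\Q(\zeta_9)^+$ multiplies the degree by $1$ or $3$, and Proposition \ref{necessary} excludes $1$. The point of order $7$ is tight, and we apply Corollary \ref{lift} to it.

Each remaining entry has the form $(C_{2n},3\delta')$, where $n$ is odd and we already have a point of order $n$ in degree $\delta'$. By Proposition \ref{necessary}, the curve has no point of order $2$ over that field. Adjoining one multiplies the degree by $3$.

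We now check that $T'=E(K)_{\tors}$ equals $T$. If not, Proposition \ref{necessary} shows that the group $T'\supsetneq T$ appears in the tables with a degree dividing $\delta$. By inspection, there are only two possibilities.

The first is $T=C_{2\cdot3^k}$ and $T'=C_2\oplus C_{2\cdot3^k}$, with $\delta=3^{2k-3}$. Our curve has rational $j$-invariant, so Proposition \ref{combine3}(2) excludes this.

The second is $T=C_{2\cdot7^k}$ and $T'=C_2\oplus C_{2\cdot7^k}$, with $\delta=3\cdot7^{2k-2}$. We avoid it by starting from a curve with a rational point of order $7$ and negative discriminant. There are infinitely many such curves, because the Tate normal form on $X_1(7)$ has discriminant $u^7(u-1)^7(u^3-8u^2+5u+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary by Proposition \ref{necessary}. For every elliptic curve $E/K$ and every $n\ge1$, there is an extension $L/K$ of degree $n$ with $E(L)_{\tors}=E(K)_{\tors}$ \cite[Theorem 2.1]{BCS}. So Theorem \ref{mazur} and Proposition \ref{exist} show that the conditions are sufficient, and that (1) and (2) give infinitely many $j$-invariants.

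Suppose that only (3) holds. By Proposition \ref{necessary}, every curve $E$ in question is $\overline\Q$-isomorphic to $A/H$, where $A$ is a fixed curve over $\Q$ and $H$ is a cyclic subgroup. As $A$ is non-CM, $j(E)$ determines $H$, so $H$ has at most $d$ Galois conjugates. By Serre's open image theorem \cite{Se}, there are finitely many such $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
The three listed cases are exactly those in which one of the last three rows of Table \ref{tab2} applies and no other condition of Theorem \ref{main} does. In all other cases, the group occurs for a non-CM curve defined over $\Q$, by Theorem \ref{mazur}, Proposition \ref{exist} and \cite[Theorem 2.1]{BCS}.

Suppose that a non-CM curve $E/K$ with $j(E)\in\Q$ realizes one of the listed cases. The first case is excluded by Proposition \ref{combine3}(2). In the other two, $E$ is the base change of some $A/\Q$ by Lemma \ref{untwist}. By Theorems \ref{isog}(2) and \ref{images}, the $7$-adic image of $A$ contains the normal pro-$7$ subgroup $I+7M_2(\Z_7)$. The orbits of this subgroup on points of order $7^k$ have size $7^{2k-2}$. Hence $7^{2k-2}\mid d$, a contradiction.

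Now let $d\le25$, so that none of the listed cases arises. By Remark \ref{CM}, the only CM torsion subgroups not already given by Theorem \ref{main} are $C_{19}$ for $d=9$ and $C_{43}$ for $d=21$. For $\ell\in\{19,43\}$, take a CM curve over $\Q$ with a rational $\ell$-isogeny, twisted so that the isogeny character has odd order. It has a point of order $\ell$ over a field of degree dividing $(\ell-1)/2$. By Remark \ref{CM}, this degree is $(\ell-1)/2$ and the torsion subgroup is $C_\ell$.

Finally, $C_2\oplus C_{54}$ occurs for a $\Q$-curve in degree $27$. We have seen that it does not occur there for a non-CM curve with rational $j$-invariant, and by Remark \ref{CM} it does not occur for a CM curve.
\end{proof}

\end{document}
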